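\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\ZZ{\mathbb{Z}}
\newcommand\RR{\mathbb{R}}
\newcommand\rP{\mathrm{P}}
\newcommand\rE{\mathrm{E}}
\newcommand\bP{\mathbb{P}}
\newcommand\bE{\mathbb{E}}
\newcommand\hP{\hat{\mathbb{P}}}
\newcommand\hE{\hat{\mathbb{E}}}
\newcommand\cF{\mathcal{F}}
\newcommand\eqlaw{\overset{\mathrm{law}}{=}}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\begin{document}

\title{A short proof of the limit theorems for random walks\\ under the random Markov property}
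\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Allasia, Baldasso, Blondel and Teixeira proved a law of large numbers and a central limit theorem for random walks in dynamic environments that carry a polynomially mixing field of renewal points. We give a short, self-contained proof of their theorem, with the same mixing exponents. The decomposition of the trajectory follows by iterating one identity in law, so that no resampling is needed. The tail of the renewal time follows from one recursive inequality for the moments of a worst-case survival probability.
\end{abstract}

\section{Introduction}\label{s:intro}

A random walk in a random environment learns about the medium as it moves, and what it has learnt can affect its later steps. Many limit theorems for such walks are proved by finding times at which this knowledge becomes useless. Sznitman and Zerner \cite{SZ} did so for directionally transient walks in i.i.d.\ environments. Comets and Zeitouni \cite{CZ} replaced independence by a mixing condition in cones, and their method was carried over to dynamic environments in \cite{AHR}.

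Cone mixing has to hold uniformly in the past, which excludes many natural models. Without uniformity, Blondel, Hil\'ario and Teixeira \cite{BHT} obtained a law of large numbers in dimension one by renormalization. Allasia, Baldasso, Blondel and Teixeira \cite{ABBT} then gave a criterion that works in every dimension and also yields a central limit theorem. They ask for a random set of space-time points, called \emph{traps}, at which the future of the environment is independent of its past, and they ask that this set mix polynomially fast in time. Their applications include Boolean percolation and independent renewal chains.

The purpose of this paper is to give a simpler proof of the theorem of \cite{ABBT}. There are two difficulties. The first is that a trap renews the environment but not the set of traps, so successive visits to traps need not cut the trajectory into independent pieces. We use only the \emph{first} visit. It gives a fixed-point equation for the law of the trajectory, and this equation can be iterated with no further reference to the traps.

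The second difficulty is to show that the first visit comes quickly, although the environment may push the walk away from the traps. We consider the largest probability $U_n$ of avoiding the traps for $n$ steps, over all environments and all starting points in a box. It depends on the traps alone, and it satisfies
\[
\rE\big[U_{4n}^{\lambda/2}\big]\le K\Big(\rE\big[U_n^\lambda\big]^2+c_0n^{-\alpha}\Big)\qquad\text{for every }\lambda>0,
\]
with constants that do not depend on $\lambda$. To start this recursion it is enough to know that $U_n<1$ with high probability, because $\lambda$ can be taken as large as we like. The exponent is halved at each step, so after finitely many steps the recursion bounds $\rE[U_n]$ itself.

The rest of this section states the hypotheses and the theorem. Section~\ref{s:construction} introduces the annealed laws and the hitting time of the traps. Section~\ref{s:decomposition} decomposes the trajectory. Section~\ref{s:tails} bounds the hitting time and concludes the proof.

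\subsection{Notation}

Points of $\ZZ^{d+1}$ are written $z=(x,t)$, with position $x\in\ZZ^d$ and time $t\in\ZZ$. The supremum norm is denoted by $|\cdot|$, and $\llbracket a,b\rrbracket=[a,b]\cap\ZZ$. A \emph{box} is a set $\prod_{i=1}^{d+1}\llbracket a_i,b_i\rrbracket$ with integers $a_i\le b_i$. Its \emph{spatial diameter} is $\max_{i\le d}(b_i-a_i)$ and its \emph{height} is $b_{d+1}-a_{d+1}$. The \emph{separation} of two boxes is the distance between their projections on the time axis.

\subsection{The random walk and its environment}

Let $S$ be a countable set and $R\ge1$ an integer. To each $s\in S$ is attached a probability $p(s,\cdot)$ on $D=\llbracket -R,R\rrbracket^d$. For $\xi\in S^{\ZZ^{d+1}}$ and $z\in\ZZ^{d+1}$, let $\rP^\xi_z$ be the law of the Markov chain $(Z_t)_{t\ge0}$ that starts at $z$ and jumps from $z'$ to $z'+(y,1)$ with probability $p(\xi_{z'},y)$. When $z=0$ we write $Z_t=(X_t,t)$. The walk has \emph{finite range} $R$, and it is called \emph{uniformly elliptic} if
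\begin{equation}\label{e:elliptic}
\kappa:=\inf\{p(s,y): s\in S,\ y\in\llbracket-1,1\rrbracket^d\}>0.
\end{equation}

\subsection{The field of traps: Random Markov property and decoupling}

Let the environment $\omega\in S^{\ZZ^{d+1}}$ and a field $\eta\in\{0,1\}^{\ZZ^{d+1}}$ be random, with joint law $\rP$. A point $z$ is a trap if $\eta_z=1$. The following hypotheses are taken from \cite{ABBT}.

\begin{assumption}\label{a:basic}
The law $\rP$ is invariant under the translations of $\ZZ^{d+1}$, and $\rP(\eta_0=1)>0$.
\end{assumption}

Consider the cones $C_z^\pm=z+\{(x,t):|x|\le\pm Rt\}$ and the $\sigma$-algebras
\[
\cF_z^-=\sigma(\omega_{z'},\eta_{z'}:z'\in C_z^-),\qquad \cF_z^+=\sigma(\omega_{z'}:z'\in C_z^+).
\]
Note that $\eta$ does not enter the definition of $\cF_z^+$.

\begin{definition}[Random Markov property]\label{d:rmp}
This property holds if, for every $z$ and every bounded $\cF_z^+$-measurable $W$,
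\[
\rE[W\mid\cF_z^-]\,\eta_z=\rE[W\mid\eta_z]\,\eta_z .
\]
\end{definition}

\begin{definition}[$\alpha$-decoupling]\label{d:dec}
This property holds if there is $c_0>0$ such that
\begin{equation}\label{e:dec}
\rE[f_1(\eta|_A)f_2(\eta|_B)]\le\rE[f_1(\eta|_A)]\,\rE[f_2(\eta|_B)]+c_0r^{-\alpha}
\end{equation}
for all integers $r\ge1$, all $\{0,1\}$-valued functions $f_1,f_2$, and all boxes $A,B$ with spatial diameters at most $(2R+1)r$, heights at most $r$ and separation at least $r$.
\end{definition}

\subsection{Main result}

Let $\bP$ be the annealed law, obtained by averaging $\rP^\omega_0$ with respect to $\rP$.

\begin{theorem}[Allasia, Baldasso, Blondel and Teixeira \cite{ABBT}]\label{t:main}
Consider a uniformly elliptic walk of finite range. Suppose that Assumption~\ref{a:basic}, the Random Markov property and $\alpha$-decoupling hold.
\begin{enumerate}
\item Law of large numbers. If $\alpha>1$, there is $v\in\RR^d$ such that $X_t/t\to v$ $\bP$-almost surely.
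\item Central limit theorem. If $\alpha>2$, the law of $(X_t-vt)/\sqrt t$ under $\bP$ converges to a centered Gaussian law on $\RR^d$.
\end{enumerate}
\end{theorem}

The proof has two independent parts, Lemma~\ref{l:decomposition} and Proposition~\ref{p:tail}. Apart from them we use only textbook facts: the strong law, the central limit theorem and Kolmogorov's maximal inequality for sums of i.i.d.\ variables.

\begin{remark}
In \cite{ABBT} it is also assumed that $\omega$ takes one fixed value at all traps. We do not use this. We also show, in Remark~\ref{r:nondegenerate}, that the limiting Gaussian law is always non-degenerate, which is obtained in \cite{ABBT} under an additional condition.
\end{remark}

\paragraph{Relations to previous work}

The only earlier proof of Theorem~\ref{t:main} that we know is the one in \cite{ABBT}, and we keep its plan, which goes back to \cite{SZ}. We also take from \cite{ABBT} the factorization at the first trap, the boxes and scales of ratio $4$, and the use of a vertical segment to find a trap within reach of a whole box.

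What changes is the following. In \cite[Section~3]{ABBT}, a whole sequence of renewal times is built on an enlarged probability space, by resampling $\eta$ from a regular conditional law after each renewal. We dispense with this construction. In \cite[Sections~4.1--4.3]{ABBT}, the tail bound goes through counting ``threatened'' points along all allowed paths. This takes two inductions over scales for trap-free segments, a third for the count, and a further induction that turns the count into a quenched estimate. Here nothing is counted, no rate is needed for trap-free segments, and there is one induction. It gives the tail exponent $\alpha$, where \cite{ABBT} obtains every exponent smaller than $\alpha$.

Our tools have precedents too. Propagating a moment of a quenched quantity while halving its exponent at each scale is a device from Sznitman's effective criterion for ballisticity \cite{Sz}. Quadratic recursions with an additive error are common in percolation, see for example \cite{Go}. That one regeneration time produces a whole sequence of cycles is a familiar principle for regenerative processes, for which we refer to \cite{Th}. Section~\ref{ss:proof} is the classical argument for cumulative processes, due to Smith \cite{Sm} and Anscombe \cite{An}.

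\section{Formal setting}\label{s:construction}

From now on $\bP$ is the joint law of $(\omega,\eta,Z)$: the pair $(\omega,\eta)$ has law $\rP$ and, given this pair, $Z$ has law $\rP_0^\omega$. We set
\[
\hP=\bP(\,\cdot\mid\eta_0=1),\qquad T=\inf\{t\ge1:\eta_{Z_t}=1\}.
\]

We will use the two main hypotheses in the following forms. First, since $\eta_z$ is $\cF_z^-$-measurable, the Random Markov property gives
\begin{equation}\label{e:rmp}
\rE[V\eta_zW]=\rE[V\eta_z]\;\rE[W\mid\eta_z=1]
\end{equation}
for bounded $V$ and $W$ that are measurable with respect to $\cF_z^-$ and $\cF_z^+$ respectively. Second, \eqref{e:dec} extends to $[0,1]$-valued functions: apply it to $\mathbf 1_{\{f_1>u_1\}}$ and $\mathbf 1_{\{f_2>u_2\}}$, and integrate over $(u_1,u_2)\in[0,1]^2$.

\section{Independent decomposition in law}\label{s:decomposition}

We encode the walk by its sequence of jumps $\Delta=(\Delta_t)_{t\ge1}$, where $Z_t-Z_{t-1}=(\Delta_t,1)$. A \emph{word} is a finite sequence of elements of $D$, and juxtaposition denotes concatenation. When $T<\infty$, let $\Gamma$ be the nonempty word $(\Delta_1,\dots,\Delta_T)$.

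\begin{lemma}\label{l:decomposition}
Suppose that Assumption~\ref{a:basic} and the Random Markov property hold, and that $\bP(T<\infty)=1$. Let $\gamma_0,\gamma_1,\dots$ be independent words, where $\gamma_0$ has the law of $\Gamma$ under $\bP$ and all the others have the law of $\Gamma$ under $\hP$. Then $\gamma_0\gamma_1\gamma_2\cdots$ has the law of $\Delta$ under $\bP$.
\end{lemma}

\begin{proof}
Write $[a]$ for the event that $\Delta$ begins with the word $a$. Fix two words $a=(a_1,\dots,a_n)$ and $b$, with $n\ge1$. Let $z_i=(a_1+\dots+a_i,i)$ for $0\le i\le n$, and let $z=z_n$. Let $G$ be either $1$ or $\eta_0/\rP(\eta_0=1)$. By the Markov property of the walk in a fixed environment,
\[
\bE\big[G\,\mathbf 1_{[ab]}\mathbf 1_{\{T=n\}}\big]=\rE[V\eta_zW],\quad\text{where}\quad
V=G\,\rP^\omega_0([a])\prod_{0<i<n}(1-\eta_{z_i}),\quad W=\rP^\omega_z([b]).
\]
The variable $V$ depends only on $(\omega,\eta)$ at the points $z_0,\dots,z_{n-1}$, which lie in $C_z^-$. The variable $W$ depends only on $\omega$ in $C_z^+$. Moreover $\rE[V\eta_z]=\bE[G\mathbf 1_{\{\Gamma=a\}}]$, and $\rE[W\mid\eta_z=1]=\hP([b])$ by translation invariance. For the two choices of $G$, identity \eqref{e:rmp} therefore reads
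\[
\bP([ab],\,T=n)=\bP(\Gamma=a)\,\hP([b]),\qquad
\hP([ab],\,T=n)=\hP(\Gamma=a)\,\hP([b]).
\]
So under both measures, the jumps after time $T$ are independent of $\Gamma$ and have the law of $\Delta$ under $\hP$. Let $\hat\Delta$ have this law and be independent of the $\gamma_k$. With $\Delta$ taken under $\bP$, we have shown that
\[
\Delta\eqlaw\gamma_0\hat\Delta\qquad\text{and}\qquad\hat\Delta\eqlaw\gamma_1\hat\Delta .
\]
Substituting the second identity $k$ times into the first gives $\Delta\eqlaw\gamma_0\gamma_1\cdots\gamma_k\hat\Delta$. Since the words are nonempty, the first $k$ letters of the right-hand side are those of $\gamma_0\gamma_1\gamma_2\cdots$. As $k$ is arbitrary, the lemma follows.
\end{proof}

The lemma does not say that the later words end at traps of the original field. This will not matter, because Theorem~\ref{t:main} concerns only the law of $\Delta$.

\section{Tail of the renewal time}\label{s:tails}

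The following estimate does not use the Random Markov property.

\begin{proposition}\label{p:tail}
Suppose that \eqref{e:elliptic}, Assumption~\ref{a:basic} and $\alpha$-decoupling hold, with $\alpha>0$. There is $c_1<\infty$ such that
\[
\bP(T>n)\le c_1n^{-\alpha}\qquad\text{for all }n\ge1.
\]
In particular, $\bP(T<\infty)=1$ and $\hE[T^\beta]\le\bE[T^\beta]/\rP(\eta_0=1)<\infty$ for every $\beta\in(0,\alpha)$.
\end{proposition}

\subsection{Survival in the worst environment}

For $n\ge1$, define the following subsets of $\ZZ^{d+1}$:
\[
I_n=\{(x,0):|x|\le n/2\},\qquad B_n=\{(x,t):|x|\le(R+\tfrac12)n,\ 1\le t\le n\}.
\]
Keeping the traps fixed, we now let the environment vary. For $w\in\ZZ^{d+1}$, set
\[
U_n(w)=\sup\Big\{\rP^\xi_z\big(\eta_{Z_1}=\dots=\eta_{Z_n}=0\big):\ \xi\in S^{\ZZ^{d+1}},\ z\in w+I_n\Big\},
\]
and write $U_n=U_n(0)$. The probability inside the supremum concerns only the walk.

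A walk started in $w+I_n$ has $Z_1,\dots,Z_n\in w+B_n$. Hence $U_n(w)$ is a $[0,1]$-valued function of the restriction of $\eta$ to the finite box $w+B_n$. By translation invariance, its law does not depend on $w$. The choice $\xi=\omega$, $z=0$ shows that
\begin{equation}\label{e:TU}
\bP(T>n)\le\rE[U_n].
\end{equation}

\subsection{Renormalization}

\begin{lemma}\label{l:recursion}
Let $K=2(6R+5)^{2d}$. For every $n\ge1$ and every $\lambda>0$,
\[
\rE\big[U_{4n}^{\lambda/2}\big]\le K\Big(\rE\big[U_n^\lambda\big]^2+c_0n^{-\alpha}\Big).
\]
\end{lemma}

\begin{proof}
For $j=0,1,2,3$, let
\[
\Lambda_j=\{(ny,jn):y\in\ZZ^d,\ |y|\le3R+2\},\qquad M_j=\max_{w\in\Lambda_j}U_n(w).
\]
At time $jn$, the position of a walk started in $I_{4n}$ has norm at most $(3R+2)n$, so $Z_{jn}\in w+I_n$ for some $w\in\Lambda_j$. The Markov property at times $n$, $2n$ and $3n$, applied in each environment $\xi$, gives
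\[
U_{4n}\le M_0M_1M_2M_3\le\max(M_0M_2,\,M_1M_3)^2 .
\]
Consequently,
\[
U_{4n}^{\lambda/2}\le\sum_{j=0}^1\ \sum_{w\in\Lambda_j}\ \sum_{w'\in\Lambda_{j+2}}U_n(w)^\lambda\,U_n(w')^\lambda .
\]
This sum has $K$ terms. In each of them, the boxes $w+B_n$ and $w'+B_n$ have spatial diameter at most $(2R+1)n$, height $n-1$ and separation $n+1$. By \eqref{e:dec} with $r=n$, each term has expectation at most $\rE[U_n^\lambda]^2+c_0n^{-\alpha}$.
\end{proof}

\subsection{Triggering}

\begin{lemma}\label{l:trigger}
As $n\to\infty$, $\rP(U_n=1)\to0$.
\end{lemma}

\begin{proof}
Let $q_h$ be the probability that the segment $\{0\}\times\llbracket1,h\rrbracket$ contains no trap. As $h\to\infty$, it decreases to a limit $q\le\rP(\eta_0=0)<1$. Applying \eqref{e:dec} to $\{0\}\times\llbracket1,h\rrbracket$ and $\{0\}\times\llbracket2h+1,3h\rrbracket$ gives $q_{3h}\le q_h^2+c_0h^{-\alpha}$. Thus $q\le q^2$, which forces $q=0$.

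Suppose that $(0,t)$ is a trap for some integer $t\in[n/2,n]$. It can be reached from any point of $I_n$ in exactly $t$ jumps of norm at most $1$, so $U_n\le1-\kappa^n<1$ by \eqref{e:elliptic}. Hence $\rP(U_n=1)\le q_{\lceil n/2\rceil}\to0$.
\end{proof}

\subsection{Induction}

\begin{proof}[Proof of Proposition~\ref{p:tail}]
Let $\delta=4^{-\alpha}/(2K)$. By Lemma~\ref{l:trigger}, we can fix an integer $L\ge1$ such that $\rP(U_L=1)<\delta$ and $c_0L^{-\alpha}\le\delta^2$. Since $\rE[U_L^\lambda]\to\rP(U_L=1)$ as $\lambda\to\infty$, we can then fix $\lambda>0$ such that $\rE[U_L^\lambda]\le\delta$. Set
\[
L_k=4^kL,\qquad\lambda_k=2^{-k}\lambda,\qquad u_k=\rE\big[U_{L_k}^{\lambda_k}\big].
\]
We claim that $u_k\le\delta4^{-\alpha k}$ for all $k\ge0$. This holds for $k=0$. If it holds for $k$, then Lemma~\ref{l:recursion} gives
\[
u_{k+1}\le K\big(\delta^24^{-2\alpha k}+\delta^24^{-\alpha k}\big)\le2K\delta^24^{-\alpha k}=\delta4^{-\alpha(k+1)} .
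\]

Now let $L_k\le n<L_{k+1}$. If $n$ is large enough, then $\lambda_k\le1$ and so $U_{L_k}\le U_{L_k}^{\lambda_k}$. By \eqref{e:TU},
\[
\bP(T>n)\le\bP(T>L_k)\le u_k\le\delta4^{-\alpha k}\le\delta(4L)^\alpha n^{-\alpha}.
\]
The finitely many remaining values of $n$ are absorbed in the constant $c_1$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:main}}\label{ss:proof}

Let $\alpha>1$. By Proposition~\ref{p:tail} and the bound $|X_T|\le RT$, we can define
\[
m=\hE[T],\qquad v=\hE[X_T]/m,
\]
and $|v|\le R$. Both assertions of the theorem depend only on the law of $\Delta$. By Lemma~\ref{l:decomposition}, we may therefore assume that $\Delta=\gamma_0\gamma_1\gamma_2\cdots$. We still write $\bP$ for the underlying probability.

Let $\ell_k$ be the length of $\gamma_k$, and set
\[
\tau_k=\ell_0+\dots+\ell_k,\qquad N_t=\min\{k\ge0:\tau_k>t\},\qquad Y_k=X_{\tau_k}-X_{\tau_0}-v(\tau_k-\tau_0).
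\]
Then $Y_k$ is a sum of $k$ i.i.d.\ centered vectors, each with the law of $X_T-vT$ under $\hP$. Almost surely, $\tau_k/k\to m$ and $N_t\to\infty$. Since $\tau_{N_t-1}\le t<\tau_{N_t}$ for large $t$, it follows that
\begin{equation}\label{e:N}
N_t/t\to1/m\qquad\text{almost surely.}
\end{equation}
The increments of $X_t-vt$ have norm at most $2R$, so
\[
|X_t-vt-Y_{N_t}|\le2R(\ell_0+\ell_{N_t}).
\]
Let $\beta\in[1,\alpha)$. Since $\hE[T^\beta]<\infty$, we have $\sum_{k\ge1}\bP(\ell_k^\beta>\varepsilon k)<\infty$ for every $\varepsilon>0$. By the Borel--Cantelli lemma, $\ell_k=o(k^{1/\beta})$ almost surely. Together with \eqref{e:N}, this yields
\begin{equation}\label{e:approx}
X_t-vt=Y_{N_t}+o(t^{1/\beta})\qquad\text{almost surely.}
\end{equation}

\subsubsection{Law of large numbers}

The strong law gives $Y_k/k\to0$ almost surely. By \eqref{e:N} and \eqref{e:approx} with $\beta=1$, we get $X_t/t\to v$ almost surely.

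\subsubsection{Central limit theorem}

Let $\alpha>2$, so that $Y_1$ is square integrable, and let $k_t=\lfloor t/m\rfloor$. By the central limit theorem for i.i.d.\ vectors, $Y_{k_t}/\sqrt t$ converges in law to $\mathcal N(0,\Sigma)$, where
\begin{equation}\label{e:Sigma}
\Sigma=\frac{\hE\big[(X_T-vT)(X_T-vT)^{\top}\big]}{\hE[T]} .
\end{equation}
Fix $\varepsilon>0$. We apply Kolmogorov's maximal inequality to each coordinate, forwards and backwards from $k_t$, over at most $\varepsilon^3t$ terms. This gives
\[
\bP\big(|Y_{N_t}-Y_{k_t}|>\varepsilon\sqrt t\,\big)\le\bP\big(|N_t-k_t|>\varepsilon^3t\big)+2d\,\varepsilon\,\bE\big[|Y_1|^2\big].
\]
The first term on the right tends to $0$ by \eqref{e:N}. As $\varepsilon$ is arbitrary, $(Y_{N_t}-Y_{k_t})/\sqrt t\to0$ in probability. By \eqref{e:approx} with $\beta=2$, we conclude that $(X_t-vt)/\sqrt t$ converges in law to $\mathcal N(0,\Sigma)$. This completes the proof of Theorem~\ref{t:main}.\qed

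\begin{remark}\label{r:nondegenerate}
The matrix $\Sigma$ is always positive definite. To see this, return to the setting of Section~\ref{s:construction}, fix $j\ge1$ and let $T'=\inf\{t\ge j:\eta_{Z_t}=1\}$. A union bound over the value of $Z_j$ gives $\bP(T'>j+n)\le(2Rj+1)^d\,\bP(T>n)$. Lemma~\ref{l:decomposition} also holds for $T'$: in its proof, take $n\ge j$ and restrict the product in $V$ to $j\le i<n$. So the proof of the theorem applies to $T'$, and by uniqueness of the limits \eqref{e:Sigma} holds with $T'$ in place of $T$, for the same $v$ and $\Sigma$.

Suppose that $\Sigma\theta=0$. Then $\theta\cdot(X_{T'}-vT')=0$ $\hP$-almost surely. If $|x|\le j$ and $\hP(\eta_{(x,j)}=1)>0$, then $\hP(Z_{T'}=(x,j))>0$ by \eqref{e:elliptic}, and so $\theta\cdot(x-vj)=0$. For each $x\in\ZZ^d$ there are infinitely many such $j$, because every upward vertical half-line almost surely contains a trap ($q=0$ in the proof of Lemma~\ref{l:trigger}). Hence $\theta\cdot v=0$ and $\theta\cdot x=0$ for every $x$, that is, $\theta=0$.
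\end{remark}

\section{Open problems}

The condition $\alpha>2$ serves only to make $\hE[T^2]$ finite, and we obtained this from the crude bound $\hP\le\bP/\rP(\eta_0=1)$. For a stationary renewal process, a gap between renewals has one more finite moment than the waiting time from a fixed instant. Does the central limit theorem of Theorem~\ref{t:main} hold for all $\alpha>1$?

Our proof takes the field $\eta$ as given. It therefore does not address the questions of \cite{ABBT} on finitary factors of i.i.d.\ fields and on the East model, for which such a field would first have to be constructed.

\end{document}
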